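\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of the central limit theorem for functions of stationary max-stable random fields on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

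\begin{abstract}
Integrals of functions of max-stable random fields model the aggregate cost of spatial extreme events. Koch, Dombry and Robert proved a central limit theorem for such integrals by combining estimates of $\beta$-mixing coefficients with Bolthausen's theorem. We give a short proof that uses no mixing theory. By resampling some of the Poisson points that generate the field, we make its restrictions to large cubes exactly independent without changing their individual laws. The same construction bounds the resulting error, and Lyapunov's theorem for independent variables concludes. The proof needs a weaker decay condition than the original one. We also recover the Brown-Resnick and Smith cases and give an application to losses with location-dependent exposure.
\end{abstract}

\section{Introduction}

Max-stable random fields are the limits of rescaled pointwise maxima of independent copies of a random field \citep{deHaan}, which makes them standard models for spatial extremes. If $Z$ is such a field and $F$ converts the intensity of an event into a cost, then the integral of $F(Z)$ over a region is the total loss on that region. A central limit theorem (CLT) for this integral describes how risk diversifies as the region grows \citep{Koch17,Koch19}.

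Two approaches to such CLTs are available. The first relies on mixing. \citet{DEM} bounded the $\beta$-mixing coefficients of max-infinitely divisible fields and deduced a CLT on $\Zd$ from the theorem of \citet{Bolthausen}. \citet[Theorem 2]{KDR} combined that bound and Bolthausen's theorem with the inequality of \citet{Davydov}. They obtained a CLT on $\R^d$ for every measurable $F$ satisfying a moment condition. The second approach relies on association and goes back to \citet{Newman}. It yields CLTs for volumes of excursion sets \citep{BST,Spodarev,Koch17} and, under covariance conditions, for functions $F$ that are Lipschitz or of locally bounded variation \citep{Kampf}. These statements do not cover all measurable $F$. Both approaches rest on a general CLT for dependent random fields.

In this paper, we derive the theorem of \citet{KDR}, under a weaker hypothesis, directly from Lyapunov's CLT. We use no mixing coefficient, no association and no truncation or smoothing of $F$. Apart from textbook probability, the only input is the spectral representation of $Z$. We cut $\R^d$ into large cubes. Each cube keeps the spectral functions that peak inside it and replaces the others by those of its own independent Poisson process. This makes the cubes independent, and it rarely changes the field away from their faces. The same construction, with two points in place of the cubes, gives the covariance bound that controls the error.

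Several ingredients have precedents. The closest is the coupling of \citet[Section 3.2]{DEM}, who also replace part of the Poisson process by an independent copy. They keep the points that attain the maximum on a given set. That choice depends on the whole process, so they need the conditional law of the remaining points. Our rule looks at each point alone, and independence is then immediate. Splitting a max-stable field according to sets of spectral functions appears in \citet{WS} and \citet{DK}. Locating a spectral function by its maximum appears in \citet[Theorem 14]{KSH}. Blocking goes back to \citet{Bernstein}, and $L^2$ approximation by fields with finite-range dependence is a standard technique \citep[see, e.g.,][]{EVW}.

Section \ref{sec:notation} recalls Lyapunov's theorem and the spectral representation. Section \ref{sec:clt} states the CLT, describes the coupling and treats the Brown-Resnick and Smith fields. Section \ref{sec:risk} gives an application and Section \ref{sec:conclusion} concludes. The proofs are collected in the Appendix.

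\section{Notations and concepts}
\label{sec:notation}

Points of $\R^d$ are written in bold, $\|\cdot\|$ is the Euclidean norm and $\lambda$ is the Lebesgue measure. We put $C=[0,1]^d$ and $\N=\{0,1,\dots\}$. The coordinatewise integer part of $\z$ is $\lfloor\z\rfloor$, and $\|R\|_p$ is the $L^p$ norm of a random variable $R$. Stationarity is meant in the strict sense, and $\mathcal N(0,0)$ is the point mass at $0$.

\subsection{The central limit theorem by Lyapunov}

We use the following form of \citet[Theorem 27.3]{Billingsley}. The case $\sigma^2=0$ is Chebyshev's inequality.

\begin{theorem}
\label{th:lyapunov}
For each $n$, let $(\xi_{n,k})_k$ be a finite family of independent centred random variables. Assume that $\sum_k\E[\xi_{n,k}^2]\to\sigma^2\in[0,\infty)$ and that $\sum_k\E[|\xi_{n,k}|^{p}]\to0$ for some $p>2$. Then $\sum_k\xi_{n,k}\overset{d}{\to}\mathcal N(0,\sigma^2)$.
\end{theorem}

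\subsection{Max-stable random fields}
\label{sec:maxstable}

\begin{definition}[Simple max-stable random field]
A random field $\{Z(\x)\}_{\x\in\R^d}$ is simple max-stable if $\Prob(Z(\x)\le t)=e^{-1/t}$ for all $\x$ and $t>0$ and if, for all $n\ge1$, the pointwise maximum of $n$ independent copies of $Z$ has the law of $nZ$.
\end{definition}

Let $\mathcal C$ be the space of continuous functions from $\R^d$ to $[0,\infty)$, with the Borel $\sigma$-field of locally uniform convergence. The spectral representation (\citealp{deHaan}; \citealp{GHV}; see also \citealp[Section 3.3]{DEM}) states that every sample-continuous simple max-stable field satisfies
\begin{equation}
\label{eq:spectral}
\{Z(\x)\}_{\x\in\R^d}\overset{d}{=}\Big\{\sup_{(u,y)\in\Phi}u\,y(\x)\Big\}_{\x\in\R^d}.
\end{equation}
Here $\Phi$ is a Poisson process on $(0,\infty)\times\mathcal C$ with intensity $u^{-2}\dd u\,\Prob(Y\in\dd y)$. The spectral field $Y$ is a random element of $\mathcal C$ with $\E[Y(\x)]=1$ for all $\x$ and $\E[\sup_SY]<\infty$ for all compact $S$. For any such $Y$, the right-hand side of \eqref{eq:spectral} is sample-continuous, because only finitely many of the functions $uy$ exceed a given $\varepsilon>0$ on a given compact set.

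Following \citet{KDR}, we measure dependence by
\[
\nu(\bh)=\E\Big[\min\Big\{\sup_CY,\ \sup_{\bh+C}Y\Big\}\Big],\qquad\bh\in\Zd.
\]
By \eqref{eq:spectral}, the extremal coefficient $\theta(S)=-\ln\Prob(\sup_SZ\le1)$ equals $\E[\sup_SY]$. Hence $\nu(\bh)=\theta(C)+\theta(\bh+C)-\theta(C\cup(\bh+C))$, which is finite and does not depend on the choice of spectral field. If $Z$ is stationary, this expression is unchanged when both cubes are shifted by $\x$. Since $\x\in\x+C$, we then have
\begin{equation}
\label{eq:key}
\E\Big[\min\Big\{Y(\x),\ \sup_{\x+\bh+C}Y\Big\}\Big]\le\nu(\bh),\qquad\x\in\R^d,\ \bh\in\Zd.
\end{equation}

\begin{definition}[Brown-Resnick random field]
Let $W$ be a sample-continuous centred Gaussian field with stationary increments and variogram $\gamma(\x)=\Var(W(\x)-W(\bo))$. The Brown-Resnick field with variogram $\gamma$ is given by \eqref{eq:spectral} with $Y(\x)=\exp(W(\x)-\Var(W(\x))/2)$.
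\end{definition}

This field is stationary and its law is determined by $\gamma$ \citep[Theorem 2 and Proposition 11]{KSH}.

\begin{definition}[Smith random field]
Let $f$ be the centred Gaussian density on $\R^d$ with covariance matrix $\Sigma$, and let $(U_i,\mathbf c_i)_{i\ge1}$ be a Poisson process on $(0,\infty)\times\R^d$ with intensity $u^{-2}\dd u\,\lambda(\dd\mathbf c)$. The field of \citet{Smith} is $Z(\x)=\sup_iU_if(\x-\mathbf c_i)$.
\end{definition}

\section{The CLT for functions of stationary max-stable random fields}
\label{sec:clt}

For $V\subset\R^d$, let $\partial V$ be its boundary and $N(V,r)=\{\x:\dist(\x,V)\le r\}$.

\begin{definition}
Bounded measurable sets $V_n\uparrow\R^d$ form a Van Hove sequence if $\lambda(N(\partial V_n,r))=o(\lambda(V_n))$ for every $r>0$.
\end{definition}

For such a sequence, $\lambda(V_n)\to\infty$. Moreover, a segment joining $V_n$ to its complement meets $\partial V_n$, so
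\begin{equation}
\label{eq:vanhove}
\lambda\big(N(V_n,r)\setminus V_n\big)=o(\lambda(V_n))\qquad\text{for every }r>0.
\end{equation}

\subsection{The general case}

We say that a stationary square-integrable field $X$ satisfies the CLT if $\z\mapsto\Cov(X(\bo),X(\z))$ is absolutely integrable and, for every Van Hove sequence,
\begin{equation}
\label{eq:clt}
I_n:=\frac1{\lambda(V_n)^{1/2}}\int_{V_n}\big(X(\x)-\E[X(\x)]\big)\,\lambda(\dd\x)\overset{d}{\to}\mathcal N(0,\sigma^2),
\end{equation}
where $\sigma^2=\int_{\R^d}\Cov(X(\bo),X(\z))\,\lambda(\dd\z)$.

\begin{theorem}
\label{th:main}
Let $Z$ be a stationary, sample-continuous, simple max-stable field on $\R^d$, and let $F:(0,\infty)\to\R$ be Borel measurable. Assume that, for some $\delta>0$, we have $\E[|F(Z(\bo))|^{2+\delta}]<\infty$ and
\begin{equation}
\label{eq:sum}
\sum_{\bh\in\Zd}\nu(\bh)^{\delta/(2+\delta)}<\infty.
\end{equation}
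Then $X=F(Z)$ satisfies the CLT.
\end{theorem}

This contains Theorem 2 of \citet{KDR}. They assume $\nu(\bh)\le K\|\bh\|^{-b}$ with $b>d\max\{2,(2+\delta)/\delta\}$, and $b>d(2+\delta)/\delta$ alone gives \eqref{eq:sum}. They also include $\sigma^2>0$ both in their hypotheses and in their definition of the CLT. It plays no role here.

We now describe the coupling on which the proof rests. Let $\Pi$ be a Poisson process on $(0,\infty)\times\mathcal C\times\N$ whose intensity is the product of $u^{-2}\dd u$, the law of $Y$ and the counting measure. Thus $\Pi$ consists of independent copies of $\Phi$, numbered by $j\in\N$. A \emph{selector} is a measurable map $\ell:\mathcal C\to\N$. It specifies from which copy each spectral function is taken, and defines the field
\[
Z_\ell(\x)=\sup\{u\,y(\x):(u,y,j)\in\Pi,\ j=\ell(y)\},\qquad\x\in\R^d.
\]

\begin{proposition}
\label{prop:coupling}
Let $Z$ be a sample-continuous simple max-stable field.
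\begin{enumerate}
\item[(i)] For every selector $\ell$, the field $Z_\ell$ has the same law on $\mathcal C$ as $Z$.
\item[(ii)] If no two of the selectors $\ell_1,\ell_2,\dots$ agree at any point of $\mathcal C$, then the fields $Z_{\ell_1},Z_{\ell_2},\dots$ are independent.
\item[(iii)] For all selectors $\ell,m$ and all $\x\in\R^d$,
\[
\Prob\big(Z_\ell(\x)\ne Z_m(\x)\big)\le2\,\E\big[Y(\x)\,\I_{\{\ell(Y)\ne m(Y)\}}\big].
\]
\end{enumerate}
\end{proposition}

The proof of Theorem \ref{th:main} has three parts. The first applies Proposition \ref{prop:coupling} to two points and bounds covariances. The second applies it to a partition of $\R^d$ into cubes and shows that $I_n$ is close in $L^2$ to a sum of independent variables. The third checks Lyapunov's condition for that sum.

\begin{remark}
\label{rem:nonstationary}
Stationarity is used only to obtain \eqref{eq:key} and to compute $\lim_n\Var(I_n)$. The same proof, with $F(\x,Z_\ell(\x))$ in place of $F(Z_\ell(\x))$, therefore gives the following. Let $Z$ be a sample-continuous simple max-stable field such that \eqref{eq:key} holds for some function $\nu$ satisfying \eqref{eq:sum}. Let $X(\x)=F(\x,Z(\x))$, where $F$ is jointly measurable and $\sup_\x\E[|X(\x)|^{2+\delta}]<\infty$. Then, for every Van Hove sequence, $\Var(I_n)$ is bounded, and \eqref{eq:clt} holds whenever $\Var(I_n)$ converges to some $\sigma^2$.
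\end{remark}

\subsection{The Brown-Resnick and Smith random fields}

For these models, \eqref{eq:sum} follows from one estimate.

\begin{proposition}
\label{prop:BR}
Let $Z$ be a Brown-Resnick field whose variogram $\gamma$ tends to infinity at infinity. Then there is $K>0$ such that $\nu(\bh)\le Ke^{-\gamma(\bh)/20}$ for all $\bh\in\Zd$.
\end{proposition}

We thus recover Theorems 3 and 4 of \citet{KDR}. The condition on the increments of $\gamma$ in their Remark 3 is not needed.

\begin{theorem}
\label{th:BR}
Let $Z$ be a Brown-Resnick field with $\gamma(\bh)/\ln\|\bh\|\to\infty$ as $\|\bh\|\to\infty$. Let $F$ be Borel measurable with $\E[|F(Z(\bo))|^{2+\delta}]<\infty$ for some $\delta>0$. Then $F(Z)$ satisfies the CLT. This applies to $\gamma(\x)=\eta\|\x\|^\alpha$ with $\eta>0$ and $\alpha\in(0,2]$, and to the Smith field.
\end{theorem}

\section{An application to risk assessment}
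\label{sec:risk}

\citet[Section 4]{KDR} consider an insurer facing the cost field $\ln Z$ on $\R^2$, with the same deductible everywhere. Remark \ref{rem:nonstationary} lets the policies vary in space. Let $w$ be a bounded measurable exposure and $v\ge0$ a measurable deductible. The total loss on $V_n$ is
\[
T_n=\int_{V_n}w(\x)\max\{\ln Z(\x)-v(\x),0\}\,\lambda(\dd\x).
\]
Suppose that $Z$ is a stationary, sample-continuous, simple max-stable field with $\nu(\bh)=O(\|\bh\|^{-b})$ for some $b>2$, and that $(V_n)$ is a Van Hove sequence. Then \eqref{eq:sum} holds for $\delta$ large. The integrand is dominated by a multiple of $|\ln Z(\x)|$, which has moments of all orders. By Remark \ref{rem:nonstationary}, the ratio $\Var(T_n)/\lambda(V_n)$ is bounded. If it is also bounded away from zero, we may apply the remark along the subsequences on which it converges, and we obtain
\[
\frac{T_n-\E[T_n]}{\Var(T_n)^{1/2}}\overset{d}{\to}\mathcal N(0,1).
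\]

\section{Conclusion}
\label{sec:conclusion}

A single coupling reduces the CLT of \citet{KDR} to the CLT for independent variables. It also removes the restriction $b>2d$ and, provided the normalized variance converges, allows non-stationary fields and location-dependent functions. Our hypothesis still involves suprema of $Y$ over unit cubes, and we have not treated fields with discontinuous paths.

\appendix
\section{Appendix: Proofs}

\subsection{For Theorem \ref{th:main}}

\begin{proof}
We use Proposition \ref{prop:coupling}, which is proved independently in Section \ref{app:coupling}. Put $p=2+\delta$ and $\kappa=\delta/(2+\delta)$. Since $2/p+\kappa=1$, H\"older's inequality gives, for random variables $R_1,R_2$ and any event $G$,
\begin{equation}
\label{eq:holder}
\E[|R_1R_2|\,\I_G]\le\|R_1\|_p\,\|R_2\|_p\,\Prob(G)^\kappa.
\end{equation}
After centring and scaling $F$, we may assume that $\E[X(\bo)]=0$ and $\|X(\bo)\|_p\le1$. Write $X_\ell=F(Z_\ell)$, with the convention $F(0)=0$. By Proposition \ref{prop:coupling}(i), each $X_\ell(\x)$ is centred with $\|X_\ell(\x)\|_p\le1$. For the same reason we may take $X=X_0$, the field given by the constant selector $0$.

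\medskip
\noindent\textbf{Part 1: Covariances}
\medskip

We claim that, for all selectors $\ell,m$ and all $\x,\z\in\R^d$,
\begin{equation}
\label{eq:cov}
\big|\E[X_\ell(\x)X_m(\x+\z)]\big|\le4\,\nu(\lfloor\z\rfloor)^\kappa.
\end{equation}
Let $B=\{y\in\mathcal C:y(\x)\le y(\x+\z)\}$, and define two selectors by
\[
(\ell',m')=(m+1,\,m)\ \text{ on }B,\qquad(\ell',m')=(\ell,\,\ell+1)\ \text{ on }B^c.
\]
They agree nowhere, so $\E[X_{\ell'}(\x)X_{m'}(\x+\z)]=0$ by Proposition \ref{prop:coupling}(ii). Let $G$ be the event that $Z_{\ell'}(\x)\ne Z_\ell(\x)$ or $Z_{m'}(\x+\z)\ne Z_m(\x+\z)$. Since $\ell'=\ell$ on $B^c$ and $m'=m$ on $B$, Proposition \ref{prop:coupling}(iii) and \eqref{eq:key} give
\begin{align*}
\Prob(G)&\le2\,\E\big[Y(\x)\I_{\{Y\in B\}}+Y(\x+\z)\I_{\{Y\notin B\}}\big]\\
&=2\,\E[\min\{Y(\x),Y(\x+\z)\}]\le2\,\nu(\lfloor\z\rfloor).
\end{align*}
The products $X_\ell(\x)X_m(\x+\z)$ and $X_{\ell'}(\x)X_{m'}(\x+\z)$ coincide outside $G$. By \eqref{eq:holder}, their expectations differ by at most $2\Prob(G)^\kappa$, which proves \eqref{eq:cov}.

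By \eqref{eq:sum}, the right-hand side of \eqref{eq:cov} is integrable in $\z$. Taking $\ell=m=0$ shows that the covariance function of $X$ is absolutely integrable. By Fubini's theorem, stationarity and dominated convergence,
\begin{equation}
\label{eq:variance}
\E[I_n^2]=\int_{\R^d}\frac{\lambda(V_n\cap(V_n+\z))}{\lambda(V_n)}\,\Cov(X(\bo),X(\z))\,\lambda(\dd\z)\longrightarrow\sigma^2,
\end{equation}
since the ratio is at most $1$ and tends to $1$ by \eqref{eq:vanhove}.

\medskip
\noindent\textbf{Part 2: Approximation by independent cubes}
\medskip

For an integer $L\ge1$, partition $\R^d$ into the cubes $L(\bh+[0,1)^d)$, $\bh\in\Zd$, and let $q_n(L)$ be the number of those that meet $V_n$. These lie in $N(V_n,L\sqrt d)$. So, by \eqref{eq:vanhove},
\begin{equation}
\label{eq:count}
q_n(L)\,L^d\le2\lambda(V_n)
\end{equation}
for each fixed $L$ and all large $n$. Let $L_n$ be the largest integer $L\le\ln\lambda(V_n)$ satisfying \eqref{eq:count}. It exists for large $n$, and $L_n\to\infty$. Enumerate the cubes of side $L_n$ as $Q_1,Q_2,\dots$, leaving their dependence on $n$ implicit. For $k\ge1$, put
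\[
A_k=\Big\{y\in\mathcal C:\sup_{Q_k}y>\sup_{Q_k^c}y\Big\},\qquad
\ell_k=0\ \text{ on }A_k,\qquad\ell_k=k\ \text{ on }A_k^c.
\]
The sets $A_k$ are disjoint, so no two of the $\ell_k$ agree anywhere. By Proposition \ref{prop:coupling}(ii), the centred variables
\[
\xi_{n,k}=\frac1{\lambda(V_n)^{1/2}}\int_{V_n\cap Q_k}X_{\ell_k}(\x)\,\lambda(\dd\x),\qquad k\ge1,
\]
are independent. We show that $J_n=\sum_k\xi_{n,k}$ satisfies
\begin{equation}
\label{eq:approx}
\|I_n-J_n\|_2\to0.
\end{equation}

Set $D(\x)=X_0(\x)-X_{\ell_k}(\x)$ for $\x\in Q_k$, so that $I_n-J_n=\lambda(V_n)^{-1/2}\int_{V_n}D\,\dd\lambda$. Fix $\x\in Q_k$ and let $r=\dist(\x,Q_k^c)$. If $Y\notin A_k$, then $Y(\x)\le\sup_{Q_k^c}Y$. Moreover, $Q_k^c$ is covered by the cubes $\x+\bh+C$ with $\bh\in\Zd$ and $\|\bh\|\ge r-\sqrt d$. Hence Proposition \ref{prop:coupling}(iii) and \eqref{eq:key} give
\[
\Prob(D(\x)\ne0)\le2\,\E\Big[\min\Big\{Y(\x),\ \sup_{Q_k^c}Y\Big\}\Big]\le2\tau(r),
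\qquad\text{where }\tau(r)=\sum_{\|\bh\|\ge r-\sqrt d}\nu(\bh).
\]
By \eqref{eq:holder}, $|\E[D(\x)D(\x+\z)]|$ is thus at most $8\tau(r)^\kappa$ for every $\z$. It is also at most $16\nu(\lfloor\z\rfloor)^\kappa$, by \eqref{eq:cov} applied to the four terms of the expanded product. Therefore
\[
\int_{\R^d}\big|\E[D(\x)D(\x+\z)]\big|\,\lambda(\dd\z)\le16\,\psi(r),
\qquad\text{where }\psi(r)=\sum_{\bh\in\Zd}\min\{\nu(\bh),\tau(r)\}^\kappa.
\]
Since $\kappa<1$, \eqref{eq:sum} implies that $\nu$ is summable, so $\tau(r)\to0$ as $r\to\infty$. By \eqref{eq:sum} and dominated convergence, $\psi$ is bounded and $\psi(r)\to0$. We now integrate over $\x$ in the cubes that meet $V_n$, rescale each of them to $C$ and use \eqref{eq:count}:
\[
\E[(I_n-J_n)^2]\le32\int_C\psi\big(L_n\dist(\x,\partial C)\big)\,\lambda(\dd\x).
\]
The right-hand side tends to $0$ by dominated convergence, which proves \eqref{eq:approx}.

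\medskip
\noindent\textbf{Part 3: Lyapunov's condition}
\medskip

By \eqref{eq:variance} and \eqref{eq:approx}, $\sum_k\E[\xi_{n,k}^2]=\E[J_n^2]\to\sigma^2$. By \eqref{eq:count}, at most $2\lambda(V_n)$ of the $\xi_{n,k}$ are non-zero, and Minkowski's inequality gives $\|\xi_{n,k}\|_p\le L_n^d\,\lambda(V_n)^{-1/2}$. Hence
\[
\sum_k\E[|\xi_{n,k}|^p]\le2\,(\ln\lambda(V_n))^{dp}\,\lambda(V_n)^{-\delta/2}\longrightarrow0.
\]
Theorem \ref{th:lyapunov} gives $J_n\overset{d}{\to}\mathcal N(0,\sigma^2)$. By \eqref{eq:approx}, $I_n$ has the same limit.
\end{proof}

\subsection{For Proposition \ref{prop:coupling}}
\label{app:coupling}

\begin{proof}
The field $Z_\ell$ depends only on the restriction of $\Pi$ to $\{(u,y,j):j=\ell(y)\}$. Dropping the coordinate $j$ maps this restriction to a Poisson process with the same intensity as $\Phi$, which gives (i). Restrictions of a Poisson process to disjoint sets are independent, which gives (ii).

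For (iii), let $a=\E[Y(\x)\I_{\{\ell(Y)\ne m(Y)\}}]$. Write $Z_\ell(\x)=\max\{M,M'\}$, where $M$ is the supremum over the selected points with $\ell(y)\ne m(y)$ and $M'$ is the supremum over those with $\ell(y)=m(y)$. An empty supremum is $0$. The number of points of the first kind with $uy(\x)>t$ is Poisson with mean $a/t$. For the second kind the mean is $(1-a)/t$. Thus $1/M$ and $1/M'$ are independent exponential variables with rates $a$ and $1-a$, where rate $0$ means the value $\infty$. Since $Z_m(\x)\ge M'$,
\[
\Prob\big(Z_\ell(\x)>Z_m(\x)\big)\le\Prob(1/M<1/M')=a.
\]
Exchanging $\ell$ and $m$ and adding the two bounds gives (iii).
\end{proof}

\subsection{For Proposition \ref{prop:BR}}

\begin{proof}
As the law of $Z$ depends only on $\gamma$, we may assume $W(\bo)=0$. Put
\[
M_\bh=\sup_{\x\in C}\{W(\bh+\x)-W(\bh)\},\qquad g(\bh)=\inf_{\bh+C}\gamma.
\]
All the $M_\bh$ have the same law. By the theorem of \citet{Fernique}, the supremum norm of a sample-continuous centred Gaussian field on a compact set has exponential moments of all orders. In particular, $\E[e^{3M_\bo}]<\infty$ and $\gamma$ is bounded on $C$. Using $\min\{s,t\}\le\sqrt{st}$ and then H\"older's inequality with exponents $6$, $6$ and $3/2$, we get
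\[
\nu(\bh)\le e^{-g(\bh)/4}\,\E\big[e^{M_\bo/2}e^{M_\bh/2}e^{W(\bh)/2}\big]
\le\E[e^{3M_\bo}]^{1/3}\exp\Big(\frac{3\gamma(\bh)}{16}-\frac{g(\bh)}4\Big).
\]
The triangle inequality in $L^2$ gives $|\gamma(\bh+\x)^{1/2}-\gamma(\bh)^{1/2}|\le\gamma(\x)^{1/2}$, so $g(\bh)/\gamma(\bh)\to1$. The last exponent is therefore at most $-\gamma(\bh)/20$ for all but finitely many $\bh$. Enlarging the constant covers the remaining ones.
\end{proof}

\subsection{For Theorem \ref{th:BR}}

\begin{proof}
The field $Z$ is stationary. By Fernique's theorem, $\E[\sup_SY]<\infty$ for all compact $S$, so $Z$ is sample-continuous (Section \ref{sec:maxstable}). By Proposition \ref{prop:BR}, $\nu$ decays faster than any power of $\|\bh\|$. Hence \eqref{eq:sum} holds and Theorem \ref{th:main} applies.

For $\gamma(\x)=\eta\|\x\|^\alpha$, Kolmogorov's criterion provides a sample-continuous version of $W$, and the growth condition is clear. For the Smith field we use its known identification with a Brown-Resnick field \citep[see, e.g.,][]{HD}. The points $(U_if(\mathbf c_i),\mathbf c_i)$ form a Poisson process with intensity $u^{-2}\dd u\,f(\mathbf c)\lambda(\dd\mathbf c)$, and
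\[
f(\x-\mathbf c)/f(\mathbf c)=\exp\big(\x^\top\Sigma^{-1}\mathbf c-\x^\top\Sigma^{-1}\x/2\big).
\]
So the Smith field is the Brown-Resnick field with $W(\x)=\x^\top\Sigma^{-1}\mathbf c$, where $\mathbf c$ has density $f$. Its variogram $\x^\top\Sigma^{-1}\x$ satisfies the growth condition.
\end{proof}

\end{document}
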